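\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{palatino}
\usepackage{mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem*{theorem*}{Theorem}

\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\BQL}{\mathsf{BQL}}

\begin{document}

\title{Approximating the Determinant of Well-Conditioned Matrices\\
by Two Logarithmic Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
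\maketitle

\begin{abstract}
Boix-Adser\`a, Eldar and Mehraban proved that the determinant of a Hermitian or
Hurwitz stable matrix with condition number $\kappa$, including its sign or
phase, can be approximated by Boolean circuits of depth
$\tilde O(\log n\cdot\log\kappa)$. Their proof uses stepwise analytic
continuation and depth reduction for arithmetic circuits. We give a short proof
that uses neither. For a fixed scalar multiple $B$ of the input, both $B$ and
$Q=I-B+B^2$ have spectral radius $1-\Omega(\kappa^{-2})$, and
$\Det(B)=\Det(I-Q)/\Det(I-B)$. Hence
\[
\Det(B)=\exp\sum_{j\ge1}\frac{\tr(B^j)-\tr(Q^j)}{j}.
\]
The circuit truncates this series and computes the powers by repeated squaring.
For relative error $\eps$ its depth is
$O(\log n\cdot(\log\kappa+\log\log(n/\eps)))$, slightly less than in the
original construction.
\end{abstract}

\section{Introduction}

\subsection{Background}

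\subsubsection{Exact computation}

The determinant of an $n\times n$ integer matrix has Boolean circuits of
polynomial size and depth $O(\log^2 n)$ \cite{Csa76,Ber84}. The problem is hard
for $\NL$ \cite{Coo85}, so a smaller depth bound would also apply to directed
connectivity. This leads one to ask for an approximation only, and to restrict
the condition number $\kappa$, the ratio of the extreme singular values.

\subsubsection{Approximate computation}

Boix-Adser\`a, Eldar and Mehraban \cite{BEM19} showed that depth
$\tilde O(\log n\cdot\log\kappa)$ suffices for inverse polynomial relative error
on two classes of inputs: Hermitian matrices, and Hurwitz stable matrices, whose
spectrum lies in the open left half-plane. As they point out, the difficulty is
the sign or phase. The absolute value can be recovered from the positive
definite matrix $A^\dagger A$.

For positive definite matrices there is a classical method, the expansion
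\begin{equation}\label{eq:classical}
\Det(I-X)=\exp\Big(-\sum_{j\ge1}\frac{\tr(X^j)}{j}\Big),
\end{equation}
which holds whenever $X$ has spectral radius less than $1$. Ipsen and Lee
\cite{IL11} bound its truncation error for all such $X$, Hermitian or not.
Boutsidis et al.\ \cite{BDKKZ17} use it for randomized estimation in the
positive definite case. Fefferman and Remscrim \cite{FR21} use it in proving
that approximating $|\Det(A)|$ for $\kappa=\poly(n)$ is complete for quantum
logspace, $\BQL$.

The expansion does not apply directly to the two classes above. It needs the
spectrum of $I-X$ to lie in the disk $|z-1|<1$, and no scalar multiple of an
indefinite Hermitian matrix has this property. A Hurwitz stable matrix has such
a multiple, but the convergence can be arbitrarily slow even for $\kappa=1$,
since there may be eigenvalues near both $i$ and $-i$. The only proof for these
classes that we know of is the one in \cite{BEM19}.

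\subsection{Main Results}

We reprove the main theorem of \cite{BEM19}, with one argument for both classes.

\begin{theorem*}[informal; see Theorem~\ref{thm:main}]
The determinant of an $n\times n$ Hermitian or Hurwitz stable matrix with
singular values in $[1/\kappa,1]$ can be approximated to relative error $\eps$
by logspace-uniform Boolean circuits of size $\poly(n)$ and depth
$O(\log n\cdot(\log\kappa+\log\log(n/\eps)))$.
\end{theorem*}

The same bound on deterministic space follows. The bound is free of a factor
$\log\log\kappa$ that is hidden in the $\tilde O$ of \cite{BEM19}.

\subsection{Proof Overview}

The proof in \cite{BEM19} follows Barvinok's interpolation method \cite{Bar16}.
It extracts derivatives of $\Det((1-z)I+zA)$ from the Samuelson--Berkowitz
circuit and converts them to derivatives of the logarithm. It then continues the
logarithm from $0$ to $1$ along a chain of zero-free disks, one chain for each
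class, tracking the error in every derivative at every step. The resulting
arithmetic circuit is made shallow by the theorem of Valiant, Skyum, Berkowitz
and Rackoff \cite{VSBR83}, and a general Booleanization lemma finishes the
proof.

We replace all of this by two applications of \eqref{eq:classical}.

\begin{mdframed}
\begin{enumerate}
\item Put $B=A/(2i)$ in the Hermitian case and $B=-A/2$ in the Hurwitz stable
case. The spectrum of $B$ lies in the right half of the disk $|z|\le1/2$.
\item Put $Q=I-B+B^2$, so that $B(I-B)=I-Q$. A short calculation shows that $Q$
has spectral radius at most $1-1/(16\kappa^2)$.
\item Apply \eqref{eq:classical} to the numerator and the denominator of
$\Det(B)=\Det(I-Q)/\Det(I-B)$, keeping $k=O(\kappa^2\log(n/\eps))$ terms. This
takes $O(\log k)$ rounds of exact matrix multiplication, each of depth
$O(\log n)$.
\end{enumerate}
\end{mdframed}

The polynomial $1-z+z^2$ is well known in optimization: $Q$ is the iteration
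matrix of Korpelevich's extragradient method \cite{Kor76} on a linear problem.
Up to constants, the bound in step~2 is contained in the spectral analysis of
that method by Azizian, Mitliagkas, Lacoste-Julien and Gidel \cite{AMLG20}. We
prove it in Lemma~\ref{lem:disk}. The tail estimate in step~3 is the standard
one; see \cite{IL11} and \cite[Lemma~2.1]{Bar18}. The latter paper also uses
rational transformations to make a single logarithmic expansion converge. Our
contribution is the observation that the quotient $\Det(I-Q)/\Det(I-B)$ brings
the whole theorem, phase included, within reach of \eqref{eq:classical}.

\subsection{Discussion and Future Work}

The series needs only that the eigenvalues lie in a known closed half of the
annulus $1/\kappa\le|z|\le1$. Some restriction of this kind is necessary for any
method that sees only traces of low powers of the input. Indeed, if $C$ is the
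cyclic shift, then $C$ and $e^{i\pi/n}C$ are unitary and have opposite
determinants, but their $j$th powers are traceless for $0<j<n$.

It would be interesting to improve the dependence on $\kappa$. By \cite{FR21},
depth $O(\log^{2-\alpha}n)$ for $\kappa=\poly(n)$ and a constant $0<\alpha\le1$
would place $\BQL$ in deterministic space $O(\log^{2-\alpha}n)$.

\section{Preliminaries}

\subsection{Basics}

Throughout, $n\ge2$, $0<\delta\le1$ and $0<\eps\le1/2$. We write $\log$ for the
base-$2$ logarithm and $\|\cdot\|$ for the spectral norm. A complex number $D'$
approximates $D$ to \emph{relative error} $\eps$ if $|D'-D|\le\eps|D|$.

\begin{definition}[The two classes]
Among the matrices in $\C^{n\times n}$ with all singular values in $[\delta,1]$,
let $\cH_\delta$ consist of the Hermitian ones, and let $\cS_\delta$ consist of
those whose eigenvalues all have negative real part.
\end{definition}

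If $A$ is in either class and $Av=\lambda v$ with $\|v\|=1$, then
\begin{equation}\label{eq:eig}
|\lambda|=\|Av\|\in[\delta,1].
\end{equation}
In particular $|\Det(A)|\ge\delta^n$.

\subsection{Arithmetic by Boolean circuits}

All circuits are Boolean and have fan-in $2$. The real and imaginary parts of
the input entries are given with $b\le\poly(n)$ binary places.
Appendix~\ref{app:rounding} checks that arbitrary complex entries may simply be
truncated. We use two standard results, both of which are also used in
\cite{BEM19}.

\begin{theorem}[Integer arithmetic \cite{BCH86,CDL01,HAB02}]\label{thm:arith}
The sum of $N$ integers of $N$ bits, their product, and the integer quotient of
two such integers can each be computed by logspace-uniform circuits of size
$\poly(N)$ and depth $O(\log N)$.
\end{theorem}

The same bounds follow for sums and products of $N$ rationals stored as
unreduced fractions, since
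$\sum_j u_j/v_j=(\sum_j u_j\prod_{l\ne j}v_l)/\prod_l v_l$.

\begin{theorem}[Exact determinant \cite{Csa76,Ber84}; see \cite{Coo85}]
\label{thm:exact}
The determinant of an $n\times n$ matrix of $\poly(n)$-bit Gaussian integers can
be computed by logspace-uniform circuits of size $\poly(n)$ and depth
$O(\log^2n)$.
\end{theorem}

Theorem~\ref{thm:exact} is needed only when $\eps$ or $\delta$ is so small that
the claimed depth is $\Omega(\log^2n)$.

\section{Determinants and a Quadratic Polynomial}

Set $c=2i$ for the class $\cH_\delta$ and $c=-2$ for the class $\cS_\delta$. For
$A$ in the class, let
\[
B=A/c,\qquad q(z)=1-z+z^2,\qquad Q=q(B).
\]
By \eqref{eq:eig}, in both cases the eigenvalues of $B$ lie in
\[
\Lambda=\{z\in\C:\ \Re z\ge0,\ \ \delta/2\le|z|\le1/2\}.
\]

\begin{lemma}[$q$ maps $\Lambda$ into the unit disk]\label{lem:disk}
If $z\in\Lambda$, then $|q(z)|\le1-\delta^2/16$.
\end{lemma}

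\begin{proof}
Let $x=\Re z\in[0,1/2]$ and $w=z(1-z)$. Then $\Re w=|z|^2+x(1-2x)\ge|z|^2$ and
$|w|^2=|z|^2(1-2x+|z|^2)\le\frac54|z|^2$. Therefore
\[
|q(z)|^2=1-2\Re w+|w|^2\le1-\tfrac34|z|^2\le1-\tfrac{3}{16}\delta^2
\le(1-\delta^2/16)^2.\qedhere
\]
\end{proof}

Define
\begin{equation}\label{eq:kL}
k=16\lceil1/\delta\rceil^2\,\lceil\log(16n/\eps)\rceil,
\qquad
L=\sum_{j=1}^{k}\frac{\tr(B^j)-\tr(Q^j)}{j}.
\end{equation}

\begin{lemma}[The determinant from two series]\label{lem:series}
We have $|L|\le2nk$, and $\Det(A)=c^ne^{L+\xi}$ for some $\xi\in\C$ with
$|\xi|\le\eps/8$.
\end{lemma}

\begin{proof}
Let $\eta=\delta^2/16$, and let $z$ be an eigenvalue of $B$. Both $|z|$ and
$|q(z)|$ are at most $1-\eta$. Since $\exp(-\sum_{j\ge1}u^j/j)=1-u$ for $|u|<1$,
\[
\exp\sum_{j\ge1}\frac{z^j-q(z)^j}{j}=\frac{1-q(z)}{1-z}=z.
\]
Multiply these identities over the $n$ eigenvalues, with multiplicity.
Triangularizing $B$ shows that $\sum_z(z^j-q(z)^j)=\tr(B^j)-\tr(Q^j)$, so
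\[
\exp\sum_{j\ge1}\frac{\tr(B^j)-\tr(Q^j)}{j}=\Det(B)=c^{-n}\Det(A).
\]
The $j$th term has modulus at most $2n(1-\eta)^j/j$. Hence $|L|\le2nk$. Since
$\eta k\ge\ln(16n/\eps)\ge1$, the sum $\xi$ of the terms with $j>k$ satisfies
$|\xi|\le 2ne^{-\eta k}/(\eta k)\le\eps/8$.
\end{proof}

\section{Main results}

\subsection{Theorem Statement}

\begin{theorem}[Shallow circuits for $\cH_\delta$ and $\cS_\delta$]
\label{thm:main}
For all $n,\eps,\delta$, and for each of the classes $\cH_\delta$ and
$\cS_\delta$, there is a logspace-uniform Boolean circuit of size $\poly(n)$ and
depth
\[
O\big(\log n\cdot(\log(1/\delta)+\log\log(n/\eps))\big)
\]
that approximates $\Det(A)$ to relative error $\eps$ for every input $A$ in the
class.
\end{theorem}

This implies the bound
$\tilde O(\log n\cdot(\log(1/\delta)+\log\log(1/\eps)))$ of
\cite[Section~5.1]{BEM19}, where $\tilde O$ absorbs factors of $\log\log n$.
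Logspace-uniform circuits of depth $d\ge\log n$ can be evaluated in space $O(d)$
\cite{Bor77}, so we also recover the space bound.

\begin{corollary}[Small space]
The same approximation can be computed in deterministic space
$O(\log n\cdot(\log(1/\delta)+\log\log(n/\eps)))$.
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to evaluate $c^ne^L$.

\begin{mdframed}
\begin{algorithm}\label{alg:main}\normalfont
\textbf{Input:} $A\in\cH_\delta$ or $A\in\cS_\delta$.
\textbf{Parameters:} $c$ and $k$ as above, and $m=24nk$.
\begin{enumerate}
\item If $k\ge n$, return the exact determinant (Theorem~\ref{thm:exact}).
\item Compute $B^j$ and $Q^j$ for $1\le j\le k$, and then $L$, exactly.
\item Compute $E=\sum_{0\le j<m}L^j/j!$ exactly.
\item Return $c^nE$, with real and imaginary parts rounded down to $nk$ binary
places.
\end{enumerate}
\end{algorithm}
\end{mdframed}

\begin{lemma}[Accuracy]\label{lem:accuracy}
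Algorithm~\ref{alg:main} approximates $\Det(A)$ to relative error $\eps$. This
remains true if step~3 uses, in place of $L$, any $L'$ with $|L'-L|\le\eps/8$.
\end{lemma}

\begin{proof}
Assume $k<n$, and note that $2^{-k}\le\eps\delta/(16n)$ by \eqref{eq:kL}. Let
$R=3nk$, so that $|L'|\le R$ and $m=8R$. The Taylor remainder $|E-e^{L'}|$ is at
most $e^RR^m/m!$. Using $m!\ge(m/e)^m$ and $e^2<8$, we get
\[
|Ee^{-L'}-1|\le e^{2R}(e/8)^{8R}\le e^{-6R}\le\eps/8.
\]
By Lemma~\ref{lem:series}, $c^nE/\Det(A)=(Ee^{-L'})\,e^{L'-L-\xi}$, which
differs from $1$ by at most $(1+\eps/8)e^{\eps/4}-1\le3\eps/4$. Step~4 adds an
error of at most $2\cdot2^{-nk}\le\eps\delta^n/8\le\eps|\Det(A)|/8$.
\end{proof}

\begin{lemma}[Size, depth and uniformity]\label{lem:depth}
Algorithm~\ref{alg:main} is implemented by a logspace-uniform circuit of size
$\poly(n)$ and depth $O(\log n\cdot\log k)$.
\end{lemma}

\begin{proof}
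For $k\ge n$, apply Theorem~\ref{thm:exact} to $2^bA$. Now let $k<n$ and
$X\in\{B,Q\}$. Given $X,\dots,X^s$, we multiply each by $X^s$ in parallel to
obtain $X^{s+1},\dots,X^{2s}$. So $\lceil\log k\rceil$ rounds give all the
required powers. Since $2^{2b+2}X$ has Gaussian integer entries and $\|X\|\le3$,
every number that occurs has $O(k(b+1))\le\poly(n)$ bits. By
Theorem~\ref{thm:arith}, each round has size $\poly(n)$ and depth $O(\log n)$,
as does the computation of $B$ and $Q$ from $A$.

Next we compute $L=x+iy$ from \eqref{eq:kL}, and then
\[
c^nE=c^n\sum_{\substack{s,t\ge0\\ s+t<m}}i^t\,\frac{x^sy^t}{s!\,t!}.
\]
With real and imaginary parts kept separately, this takes a constant number of
layers of sums and products, each of $\poly(n)$ rationals with $\poly(n)$ bits.
Step~4 is two integer divisions. By Theorem~\ref{thm:arith}, all of this has
size $\poly(n)$ and depth $O(\log n)$.

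The circuit depends on $\eps$ and $\delta$ only through the integer
$\min\{k,n\}$. It consists of copies of the uniform circuits of
Theorem~\ref{thm:arith}, labelled and wired by a constant number of
$O(\log n)$-bit indices. It can therefore be printed in space $O(\log n)$.
\end{proof}

Since $\log k=O(\log(1/\delta)+\log\log(n/\eps))$, Lemmas~\ref{lem:accuracy}
and~\ref{lem:depth} prove Theorem~\ref{thm:main}.\qed

\appendix

\section{Rounding details}\label{app:rounding}

Suppose that $A$ has arbitrary complex entries, and that the circuit receives
the matrix $A'$ obtained by truncating them to $b$ binary places. Then
$\|A-A'\|\le2n2^{-b}$. The matrix $A'$ need not belong to the class of $A$.

\begin{lemma}[Truncated inputs]
Let $b\ge4k$ if $k<n$, and let $b\ge\log(4n^2/(\eps\delta))$ otherwise. Then
Algorithm~\ref{alg:main}, run on $A'$, approximates $\Det(A)$ to relative error
$\eps$.
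\end{lemma}

\begin{proof}
Suppose $k<n$, and let $B',Q',L'$ be computed from $A'$. Put
$\gamma=n2^{-b}\le1/2$. Then $\|B-B'\|\le\gamma$ and $\|B\|,\|B'\|\le1$, so
$\|Q-Q'\|\le3\gamma$ and $\|Q\|,\|Q'\|\le3$. For matrices $X,Y$ of norm at most
$r$, telescoping gives $|\tr(X^j-Y^j)|\le njr^{j-1}\|X-Y\|$. Hence
\[
|L-L'|\le n\gamma\sum_{j=1}^k(1+3^j)\le n\gamma\,4^k\le(n2^{-k})^2\le\eps/8,
\]
and Lemma~\ref{lem:accuracy} applies.

Suppose $k\ge n$. The output is $\Det(A')=\Det(A)\Det(I+F)$, where
$F=A^{-1}(A'-A)$ has norm at most $\eps/(2n)$. The eigenvalues of $F$ obey the
same bound, so $|\Det(I+F)-1|\le(1+\eps/(2n))^n-1\le\eps$.
\end{proof}

Thus $b=O(n+\log(1/(\eps\delta)))$ places suffice, and Theorem~\ref{thm:main}
holds for arbitrary complex entries whenever $\log(1/(\eps\delta))\le\poly(n)$.
Beyond that range, a circuit of polynomial size cannot in general read enough of
such an input: for $\delta\le1/2$, approximating the determinant of
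$\pm\operatorname{diag}(a,1,\dots,1)$ with $a\in[\delta,1]$ already requires
$\Omega(\log(1/(\eps\delta)))$ bits of $a$.

\end{document}
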